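\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,dsfont}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=24mm]{geometry}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\8}{\infty}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Demicontinuity versus semicontinuity in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
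\maketitle

\begin{abstract}
We study how far a demicontinuous (weakly Fatou) norm can be from a semicontinuous (Fatou) one, and on which vector lattices the two notions agree up to renorming. For every $r>1$ we construct a separable Banach lattice whose Lorentz seminorm is exactly $\frac{1}{r}$ times its norm. This lattice is $r$-demicontinuous, but the order closure of its unit ball is the whole space. It has no nonzero semicontinuous seminorm and no nontrivial semicontinuous topology. This solves a problem of Bilokopytov and strengthens the negative solution of Fremlin's problem due to Elliott and to Avil\'es, Taylor and Tradacete.

We then solve Fremlin's problem over a prescribed Boolean algebra of bands of local cellularity at most $\aleph_{n}$: all demicontinuous normed lattices with this algebra have semicontinuous renormings iff the algebra is weakly $(\kappa,\kappa)$-distributive for every regular $\kappa$. Necessity holds for all complete Boolean algebras. For locally ccc algebras the condition says that meagre subsets of the Stone space are nowhere dense. Every $r$-demicontinuous norm is then $r^{2}$-equivalent to a semicontinuous one, and we show that $r^{2}$ is optimal.\medskip

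MSC2020 46A40, 46B42, 46B03, 06E10.
\end{abstract}

\section{Introduction}

A normed lattice is \emph{$r$-demicontinuous} if $\|f\|\le r\sup_{p\in P}\|p\|$ whenever a directed set $P$ of positive vectors increases to $f$. It is \emph{demicontinuous} if this holds for some $r\ge 1$, and \emph{semicontinuous} if it holds for $r=1$.\footnote{We follow the terminology of \cite{bil}. Semicontinuity, demicontinuity and monotone completeness are also called the Fatou, weak Fatou and Levi properties, respectively.} A normed lattice with an equivalent semicontinuous norm is called \emph{topologically semicontinuous}. Such a lattice is demicontinuous, and Fremlin's Problem AB (see \cite{fk}) asked whether the converse is true. This article is about how badly the converse can fail, and about where it fails.\medskip

The answer to Fremlin's problem is positive for Banach function spaces, by a theorem of Lorentz (see \cite[Section 66]{zaanen}), for AM-spaces \cite[Theorem 6]{wickstead}, and for normed lattices whose points are separated by the bounded order continuous functionals \cite[Corollary 3.11]{bil}. Further positive results can be found in \cite{holbrook}, \cite{cd} and \cite{fk}. In general the answer is negative. A counterexample by Elliott was announced in 2017, and a simplified version of it was given by Avil\'es, Taylor and Tradacete \cite{att}. Their space is a $c_{0}$-sum of lattices built on trees of finite height, in which the distance to the semicontinuous norms grows from one summand to the next. This leaves open whether demicontinuity forces at least some nonzero semicontinuous seminorm to exist. The problem was raised by Bilokopytov \cite[Remark 4.11]{bil} in the following form: can a demicontinuous normed lattice be \emph{anti-semicontinuous}, that is, equal to the order closure of its unit ball?

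We prove in Theorem \ref{eigen} that it can. For every $r>1$ there is a separable Banach lattice in which every $f>0$ is the supremum of an increasing sequence with norms at most $\frac{1}{r}\|f\|+\eps$, while no directed set does better than $\frac{1}{r}\|f\|$. There is also a monotonically complete Banach lattice whose Lorentz seminorm is $\frac{1}{r}$ times its norm (Corollary \ref{levi}). These lattices have no nontrivial semicontinuous topology, and no nonzero order continuous positive operator into a dual Banach lattice or a $\Co(K)$-space. Each of their nonzero closed ideals is a counterexample to Fremlin's problem (Proposition \ref{nothing}).

The theorem of Lorentz applies to all function norms over a given measure space. For a general vector lattice the role of the measure space is played by the Boolean algebra of bands, and so it is natural to ask for which algebras Fremlin's problem has a positive answer. We show in Theorem \ref{negative} that weak $(\kappa,\kappa)$-distributivity, for every regular $\kappa$, is always necessary. By Theorem \ref{main} it is also sufficient if the local cellularity is at most $\aleph_{n}$, for some finite $n$. This assumption holds for the algebra of bands of every normed lattice of density less than $\aleph_{\omega}$, and of every vector lattice with the countable supremum property. In the latter case the criterion is that meagre subsets of the Stone space are nowhere dense (Corollary \ref{ccc}). The counterexamples rest on the fact that the passage to the Lorentz seminorm is an additive operation. As a result, a demicontinuous norm can be obtained from an arbitrary seminorm by summing a geometric progression (Lemma \ref{transfer}).

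In Section \ref{s6} we answer \cite[Question 6.2]{bil}, which asks whether the constant $r^{2}$ in three results of that paper can be improved. It is optimal in the first of them (Theorem \ref{sharp}) and can be lowered to $r$ in the other two.\medskip

We end the introduction by fixing the remaining terminology. All vector lattices are Archimedean, $\N=\{1,2,\dots\}$, and $P\uparrow f$ means that $P$ is a nonempty upward directed set of positive vectors with supremum $f$. A normed lattice $F$ is \emph{$r$-semicontinuous} if it has a semicontinuous norm between $\frac{1}{r}\|\cdot\|$ and $\|\cdot\|$. It is \emph{$r$-monotonically bounded} (\emph{complete}) if every directed subset of the positive part $\Ba_{F_{+}}$ of the unit ball has an upper bound (a supremum) of norm at most $r$. Either property implies $r$-demicontinuity. For $g$ in the universal completion $F^{u}$ let
$$\|g\|_{L}:=\inf\left\{s>0:~ \exists P\subset s\Ba_{F_{+}},~ P\uparrow|g|\right\},$$
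and let $F^{L}$ be the set of all $g$ for which this is finite. According to \cite[Theorem 6.1(i)]{bil}, if $F$ is $r$-demicontinuous, then its \emph{Lorentz completion} $(F^{L},\|\cdot\|_{L})$ is an $r$-monotonically complete Banach lattice. It contains $F$ as an order dense sublattice, with an equivalent norm.

\section{Iterating the Lorentz seminorm}\label{s2}

Throughout this section $F$ is a vector lattice. The definitions of demicontinuity and semicontinuity apply verbatim to solid seminorms on $F$. For such a seminorm $\rho$ put
$$\Lo\rho(f):=\inf\Big\{\sup_{p\in P}\rho(p):~ P\uparrow|f|\Big\}.$$
If $\rho$ is the norm of a normed lattice, then $\Lo\rho$ is its Lorentz seminorm $\|\cdot\|_{L}$. We regard $\Lo$ as an operator on seminorms and denote its iterates by $\Lo^{n}$.

\begin{lemma}\label{basic}
Let $\rho$ and $\sigma$ be solid seminorms on $F$. Then:
\item[(i)] $\Lo\rho$ is a solid seminorm, $\Lo\rho\le\rho$, and $\rho\le\sigma$ implies $\Lo\rho\le\Lo\sigma$.
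\item[(ii)] $\Lo(a\rho+b\sigma)=a\Lo\rho+b\Lo\sigma$, for all $a,b\ge 0$.
\item[(iii)] $\Lo(\rho\circ T)=(\Lo\rho)\circ T$, for every band projection $T$.
\item[(iv)] If $E\subset F$ is an ideal or an order dense sublattice, then $\Lo(\rho|_{E})=(\Lo\rho)|_{E}$.
\end{lemma}
\begin{proof}
(i): If $P\uparrow|f|$, $Q\uparrow|g|$ and $|h|\le|f|+|g|$, then $(P+Q)\wedge|h|\uparrow|h|$. This gives solidity and the triangle inequality. The other claims are immediate.

(ii): Homogeneity is clear. If $P$ is directed, then $\sup(\rho+\sigma)(P)=\sup\rho(P)+\sup\sigma(P)$, and so $\Lo(\rho+\sigma)\ge\Lo\rho+\Lo\sigma$. If $P\uparrow|f|$ and $Q\uparrow|f|$, then $P\wedge Q\uparrow|f|$, and $\rho+\sigma\le\sup\rho(P)+\sup\sigma(Q)$ on $P\wedge Q$. This gives the reverse inequality.

(iii): Let $f\ge 0$. If $P\uparrow f$, then $TP\uparrow Tf$. If $Q\uparrow Tf$, then $P:=Q+(f-Tf)$ increases to $f$ and $TP=Q$.

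(iv): Let $f\in E_{+}$. In both cases $E$ is regular, so that $P\uparrow f$ in $E$ implies $P\uparrow f$ in $F$. Conversely, if $P\uparrow f$ in $F$, then the set of all $e\in E_{+}$ dominated by a member of $P$ increases to $f$ in $E$.
\end{proof}

A solid seminorm $\rho$ is semicontinuous iff $\Lo\rho=\rho$. It is $r$-demicontinuous iff $\rho\le r\Lo\rho$, in which case $\rho\le r^{n}\Lo^{n}\rho$ for all $n$. If $\sigma\le\rho$ is semicontinuous, then $\sigma=\Lo^{n}\sigma\le\Lo^{n}\rho$. Therefore,
\begin{equation}\label{test}
\mbox{if a norm }\rho\mbox{ is }s\mbox{-semicontinuous, then }\rho\le s\Lo^{n}\rho,\mbox{ for every }n\in\N.
\end{equation}
Hence, a counterexample to Fremlin's problem is obtained if the sequence $(\Lo^{n}\rho)_{n}$ drops a lot in total, but only a little at each step. The next lemma produces such a gradual drop from a single drop which occurs late.

\begin{lemma}\label{transfer}
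Let $\rho\le\nu$ be solid seminorms on $F$, where $\nu$ is semicontinuous. Let $r>1$ and $n\in\N$. Then
$$\sigma:=\nu+(r-1)\sum_{j=0}^{n-1}r^{j}\Lo^{j}\rho$$
is $r$-demicontinuous, and $\nu\le\sigma\le r^{n}\nu$. If $e\in F$ satisfies $\nu(e)=\Lo^{n-1}\rho(e)=1$ and $\Lo^{n}\rho(e)\le\eps$, then $\sigma(e)=r^{n}$ and $\Lo^{n}\sigma(e)\le 1+r^{n}\eps$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(ii),
$$r\Lo\sigma=r\nu+(r-1)\sum_{j=1}^{n}r^{j}\Lo^{j}\rho=\sigma+(r-1)(\nu-\rho)+(r-1)r^{n}\Lo^{n}\rho\ge\sigma.$$
Since $(r-1)\sum_{j<n}r^{j}=r^{n}-1$ and $\Lo^{n-1}\rho\le\Lo^{j}\rho\le\nu$ for $j<n$, we get $\sigma\le r^{n}\nu$ and $\sigma(e)=r^{n}$. Finally, $\Lo^{n}\sigma=\nu+(r-1)\sum_{j<n}r^{j}\Lo^{n+j}\rho\le\nu+r^{n}\Lo^{n}\rho$.
\end{proof}

\section{A demicontinuous lattice which is anti-semicontinuous}\label{s3}

Throughout the section $r>1$ is fixed. Our goal is the following result.

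\begin{theorem}\label{eigen}
There is a separable $r$-monotonically bounded Banach lattice $F\ne\{0\}$ such that
$$\|f\|_{L}=\frac{1}{r}\|f\|,\quad\mbox{for every }f\in F.$$
Moreover, for every $f\in F_{+}$ and $c>\frac{1}{r}\|f\|$ there is a sequence in $c\Ba_{F_{+}}$ which increases to $f$.
\end{theorem}

We borrow from \cite{att}, and through it from Elliott, the idea of a geometrically weighted tree of cylinders, in which each node is the supremum of its children. Here the tree has infinite height. For that to work we replace continuous functions with functions modulo the $\sigma$-ideal of non-dominating sets, which is familiar from set theory.\medskip

Let $\Omega:=\N^{\N}$. We call $A\subset\Omega$ \emph{negligible} if there is $h\in\Omega$ such that every $x\in A$ satisfies $x(k)\le h(k)$ for infinitely many $k$. If $h_{m}$ witnesses this for $A_{m}$, then $h(k):=\max_{m\le k}h_{m}(k)$ witnesses it for $\bigcup_{m\in\N}A_{m}$. Considering $x=h+1$ we see that $\Omega$ is not negligible. Thus, the negligible sets form a proper $\sigma$-ideal. In this section ``a.e.'' means ``outside of a negligible set''.

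Let $S$ be the set of all finite sequences $s=(s_{0},\dots,s_{j})$ of integers with $1=s_{0}<s_{1}<\dots<s_{j}$. We write $|s|:=j$ and $\max s:=s_{j}$. The root of $S$ is $o:=(1)$. For $s\ne o$ let $s^{-}$ be $s$ without its last entry, and for $l>\max s$ let $s^{\frown}l$ be $s$ followed by $l$. Define
$$\Omega_{s}:=\left\{x\in\Omega:~ x(s_{i-1})\le s_{i},\mbox{ for }i=1,\dots,|s|\right\},\qquad u_{s}:=r^{|s|}\1_{\Omega_{s}}.$$
In particular, $u_{o}=\1$. The following properties are evident.
\begin{itemize}
\item[(a)] $u_{s^{\frown}l}$ increases pointwise to $ru_{s}$, as $l\to\8$.
\item[(b)] If $s\ne o$ and $\max s^{-}=k$, then $u_{s}\le r^{k}$, and $u_{s}(x)=0$ whenever $x(k)>\max s$.
\item[(c)] For every $m\in\N$ the set $S_{m}:=\{s\in S:~\max s\le m\}$ is finite and contains $o$.
\end{itemize}
For $t\in\ell_{1}(S)_{+}$ and $m\in\N$ consider the following functions from $\Omega$ into $[0,\8]$:
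$$Ut:=\sum_{s\in S}t_{s}u_{s},\qquad R_{m}t:=\sum_{s\ne o,~\max s^{-}>m}t_{s}u_{s}.$$
It follows from (b) that
\begin{equation}\label{head}
Ut\le r^{m}\|t\|_{1}+R_{m}t.
\end{equation}
The point of the next lemma is that $m$ does not depend on $t$.

\begin{lemma}\label{tail}
For every non-negligible $A\subset\Omega$ there is $m\in\N$ such that for all $t\in\ell_{1}(S)_{+}$ and $\eps>0$ the set $\{x\in A:~R_{m}t(x)\le\eps\}$ is non-negligible.
\end{lemma}
\begin{proof}
For $m\in\N$ and $h\in\Omega$ let $A(m,h):=\{x\in A:~x(k)>h(k)\mbox{ for all }k>m\}$. We claim that there is $m$ such that $A(m,h)$ is non-negligible for every $h$. Otherwise, for each $m$ choose $h_{m}$ such that $A(m,h_{m})$ is negligible, and let $h(k):=\max_{m\le k}h_{m}(k)$. Then every $A(m,h)\subset A(m,h_{m})$ is negligible. The set $A\setminus\bigcup_{m}A(m,h)$ is also negligible, as witnessed by $h$. Hence $A$ is negligible, a contradiction.

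Fix $m$ as in the claim. Given $t$ and $\eps$, for every $k\in\N$ choose $h(k)$ so large that
$$r^{k}\sum\left\{t_{s}:~\max s^{-}=k,~\max s>h(k)\right\}\le 2^{-k}\eps.$$
Let $x\in A(m,h)$ and $k>m$. By (b), the terms $t_{s}u_{s}(x)$ with $\max s^{-}=k$ and $\max s\le h(k)$ vanish, and the other terms with $\max s^{-}=k$ add up to at most $2^{-k}\eps$. Thus, $R_{m}t\le\eps$ on $A(m,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
\emph{The space.} Every $Ut$ is finite a.e., since by Lemma \ref{tail} and \eqref{head} it takes a finite value somewhere on each non-negligible set. Let $G$ be the vector lattice of all $f:\Omega\to\R$, identified up to a.e. equality, such that $|f|\le Ut$ a.e. for some $t\in\ell_{1}(S)_{+}$. Let $\|f\|$ be the infimum of $\|t\|_{1}$ over all such $t$. This is a solid seminorm.

If $f\ne 0$, then $A:=\{|f|\ge\delta\}$ is non-negligible, for some $\delta>0$. Let $m$ be given by Lemma \ref{tail}. If $|f|\le Ut$ a.e. and $\eps>0$, there is $x\in A$ with $|f(x)|\le Ut(x)$ and $R_{m}t(x)\le\eps$, and so $\delta\le r^{m}\|t\|_{1}+\eps$, by \eqref{head}. Hence $\|f\|\ge r^{-m}\delta$, and $\|\cdot\|$ is a norm.

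If $\sum_{n}\|f_{n}\|<\8$, choose $t^{n}$ with $|f_{n}|\le Ut^{n}$ a.e. and $\sum_{n}\|t^{n}\|_{1}<\8$. Then $\sum_{n}|f_{n}|\le U(\sum_{n}t^{n})<\8$ a.e., and the a.e. sum $f$ of the series $\sum_{n}f_{n}$ satisfies $\|f-\sum_{n\le k}f_{n}\|\le\sum_{n>k}\|t^{n}\|_{1}\to 0$. Thus, $G$ is a Banach lattice. In the same way, the series which defines $Ut$ converges in norm.

Let $F$ be the closed sublattice of $G$ generated by the countable set $\{u_{s}\}_{s\in S}$. It is separable and nonzero, and it contains $Ut$, for every $t\in\ell_{1}(S)_{+}$.\medskip

\emph{Monotone boundedness.} For $t\in\ell_{1}(S)_{+}$ define $Mt\in\ell_{1}(S)_{+}$ by moving each weight to the parent node:
$$(Mt)_{o}:=t_{o}+r\sum_{v^{-}=o}t_{v},\qquad (Mt)_{s}:=r\sum_{v^{-}=s}t_{v},\quad\mbox{for }s\ne o.$$
Then $\|Mt\|_{1}\le r\|t\|_{1}$. By (a) we have $u_{v}\le ru_{v^{-}}$, and so
\begin{equation}\label{parent}
Ut\le\sum_{s\in S_{m}}(Mt)_{s}u_{s}+R_{m}t,\quad\mbox{for every }m\in\N.
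\end{equation}
Let $P\subset\Ba_{F_{+}}$ be directed. For every $(p,n)$ in the directed set $P\times\N$ choose $t^{p,n}$ such that $p\le Ut^{p,n}$ a.e. and $\|t^{p,n}\|_{1}\le 1+\frac{1}{n}$. The net $(Mt^{p,n})$ has a cluster point $\tau$ in the compact space $[0,2r]^{S}$, and $\|\tau\|_{1}\le r$. Hence $g:=U\tau\in r\Ba_{F}$. We claim that $g$ is an upper bound for $P$.

Assume that $q\in P$ and $q\not\le g$. Then $A:=\{q>g+2\eps\}$ is non-negligible, for some $\eps>0$. Let $m$ be given by Lemma \ref{tail}. Since $S_{m}$ is finite and each $u_{s}$ is bounded, there is $(p,n)$ with $p\ge q$ such that $\sum_{s\in S_{m}}(Mt^{p,n})_{s}u_{s}\le g+\eps$ everywhere. Now \eqref{parent} yields
$$q\le p\le g+\eps+R_{m}t^{p,n}\quad\mbox{a.e.}$$
Therefore, $R_{m}t^{p,n}>\eps$ a.e. on $A$, which contradicts the choice of $m$. Thus, $F$ is $r$-monotonically bounded. In particular, it is $r$-demicontinuous, that is $\|\cdot\|_{L}\ge\frac{1}{r}\|\cdot\|$.\medskip

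\emph{The reverse inequality.} Let $f\in F_{+}$ and $c>\frac{1}{r}\|f\|$. Choose $t$ with $f\le Ut$ a.e. and $\|t\|_{1}\le rc$. For $n\in\N$ let
$$g_{n}:=\frac{1}{r}\sum_{s\in S}t_{s}u_{s^{\frown}(n+\max s)}\in c\Ba_{F_{+}}.$$
By (a), $g_{n}$ increases pointwise to $Ut$, and so $f\wedge g_{n}$ increases to $f$ a.e. Since a countable union of negligible sets is negligible, $f\wedge g_{n}\uparrow f$ in $F$. Hence $\|f\|_{L}\le c$.
\end{proof}

\begin{corollary}\label{levi}
There is an $r$-monotonically complete Banach lattice $E\ne\{0\}$ whose Lorentz seminorm is $\frac{1}{r}$ times its norm.
\end{corollary}
\begin{proof}
Let $E:=F^{L}$, where $F$ is from Theorem \ref{eigen}, and denote the norm $\|\cdot\|_{L}$ of $E$ by $\rho$. Since $E$ is $r$-monotonically complete, $\rho\le r\Lo\rho$. If $g\in E$ and $s>\rho(g)$, there is $P\subset s\Ba_{F_{+}}$ with $P\uparrow|g|$. Then $\rho\le\frac{s}{r}$ on $P$, and so $\Lo\rho(g)\le\frac{s}{r}$.
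\end{proof}

The following result applies to both lattices. Its part (i) answers the question from \cite[Remark 4.11]{bil}. A linear topology is called \emph{semicontinuous} if the solid order closed neighborhoods of $0$ form a base at $0$.

\begin{proposition}\label{nothing}
Let $E$ be a Banach lattice such that $\|\cdot\|_{L}\le\frac{1}{r}\|\cdot\|$. Then:
\item[(i)] The order closure of $\Ba_{E}$ is $E$.
\item[(ii)] The only semicontinuous topology on $E$ is the indiscrete one. The only semicontinuous solid seminorm on $E$ is $0$.
\item[(iii)] Every order continuous positive operator from $E$ into a vector lattice with a Hausdorff semicontinuous topology is $0$.
\item[(iv)] No nonzero ideal of $E$ is topologically semicontinuous.
\end{proposition}
\begin{proof}
Let $W\subset E$ be a solid absorbing set such that $W\supset P\uparrow f$ implies $f\in W$. We show that $W=E$. First, $W$ contains a ball centered at $0$. Otherwise there are $f_{n}\notin W$ with $\|f_{n}\|\le\frac{1}{n2^{n}}$, and $f:=\sum_{n}n|f_{n}|$ satisfies $\frac{1}{n}f\notin W$ for every $n$, which is impossible. Next, assume that $W$ contains the open ball of radius $\delta$, and let $\|f\|<r\delta$. Then $\|f\|_{L}<\delta$, and so $f\in W$. By induction $W$ contains the open ball of radius $r^{n}\delta$, for every $n$, and so $W=E$.

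The order closure of a solid set is solid (see \cite[Lemma 2.1]{bil}), and so (i) and (ii) follow. For (iii), if $T$ is the operator, take $W:=\{f:~T|f|\in V\}$, where $V$ is an arbitrary solid order closed neighborhood of $0$. For (iv), the norm $\rho$ of an ideal satisfies $\Lo^{n}\rho\le r^{-n}\rho$ by Lemma \ref{basic}, and it remains to apply \eqref{test}.
\end{proof}

\begin{remark}
Given $1<p<\8$, the lattice in Theorem \ref{eigen} can be chosen $p$-convex. Indeed, apply the theorem with $r^{p}$ in place of $r$ and pass to the $p$-convexification (see \cite[Section 1.d]{lt}). This preserves the order and the separability, and replaces the norm with its $p$-th root. In contrast, every demicontinuous AM-space is topologically semicontinuous \cite[Theorem 6]{wickstead}.
\qed\end{remark}

\begin{remark}
Let us explain why the construction had to leave the setting of continuous functions on $\Omega$. Assume that a demicontinuous normed lattice has a countable \emph{$\pi$-basis}, i.e. vectors $b_{n}>0$ such that every $f>0$ dominates one of them. Then it has a nonzero topologically semicontinuous band.

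To see this we may pass to the Lorentz completion and assume order completeness, because of Lemma \ref{basic}(iv). Fix $e>0$, and let $e_{n}$ be the nonzero vectors among the projections of $e$ onto the bands generated by the $b_{n}$. Every nonzero fragment of $e$ dominates some $e_{n}$. Hence, if $d_{n}$ is a nonzero fragment of $e_{n}$ for each $n$, then $d_{1}\vee\dots\vee d_{n}\uparrow e$, and so $\sum_{n}\|d_{n}\|\ge\|e\|_{L}>0$. It follows that there are $n$ and $\delta>0$ such that all nonzero fragments of $e_{n}$ have norm at least $\delta$. If $f$ is in the band generated by $e_{n}$ and $|f|\not\le ce_{n}$, where $c>0$, then $|f|\ge cd$ for such a fragment $d$, and so $\|f\|\ge c\delta$. Thus, on this band the norm is equivalent to the order unit norm of $e_{n}$, which is semicontinuous.
\qed\end{remark}

\section{Weak distributivity}\label{s4}

In this section and the next one $K$ is an extremally disconnected compact Hausdorff space. We say that a vector lattice $F$ is \emph{based on $K$} if $K$ is the Stone space of the Boolean algebra of bands of $F$. Equivalently, $F$ is isomorphic to an order dense sublattice of $\Co^{\8}(K)$ (see \cite[Chapter 7]{ab}). If $F$ is order complete, then this sublattice is an ideal, and $f\mapsto f\1_{D}$ is a band projection on it, for every clopen $D\subset K$.

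Let $\kappa$ be an infinite regular cardinal. By a \emph{$\kappa$-chain} in $K$ we mean an increasing family $(A_{l})_{l<\kappa}$ of clopen sets whose union is dense. Its \emph{remainder} is the closed nowhere dense set $K\setminus\bigcup_{l<\kappa}A_{l}$. By compactness, a clopen set misses the remainder iff it is contained in a member of the chain. We call $K$ \emph{weakly $(\kappa,\kappa)$-distributive} if for every collection of at most $\kappa$ many $\kappa$-chains the union of their remainders is nowhere dense. Equivalently, the clopen sets which are contained in a member of each of these chains have a dense union. This is the usual weak $(\kappa,\kappa)$-distributive law for the algebra of clopen sets (see \cite{jech}).

The \emph{cellularity} of a space is the supremum of the cardinalities of the disjoint families of its nonempty open subsets. We say that $K$ has \emph{local cellularity at most $\aleph_{n}$} if the clopen sets of cellularity at most $\aleph_{n}$ have a dense union. For $n=0$ we say that $K$ is \emph{locally ccc}. This is the case if a lattice based on $K$ has the countable supremum property, as then its order bounded disjoint sets are countable. If a normed lattice based on $K$ has density at most $\aleph_{n}$, then $K$ has cellularity at most $\aleph_{n}$, since disjoint unit vectors are $1$-separated.

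For countable cellularity the following result is essentially known (see \cite{holbrook}, \cite{cd} and \cite{fk}; the first two papers determine when a single application of the sequential Lorentz operation, or of $\Lo$, always suffices). The need for a second step in the case of measure algebras was observed in \cite[Proposition 2.5 and Example 2.6]{bil}.

\begin{theorem}\label{positive}
Let $n\ge 0$. Assume that $K$ has local cellularity at most $\aleph_{n}$ and is weakly $(\aleph_{k},\aleph_{k})$-distributive, for $k=0,\dots,n$. Let $\rho$ be a solid seminorm on a vector lattice $F$ based on $K$. Then $\Lo^{n+2}\rho$ is semicontinuous. If $K$ has cellularity at most $\aleph_{n}$, then $\Lo^{n+1}\rho$ is semicontinuous.
\end{theorem}
\begin{proof}
The formula $g\mapsto\inf\{\rho(f):~|g|\le f\in F\}$ extends $\rho$ to a solid seminorm on the order completion of $F$. Hence, by Lemma \ref{basic}(iv) we may assume that $F$ is an order dense ideal of $\Co^{\8}(K)$. We will use the following fact.
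\begin{itemize}
\item[$(*)$] If $P\uparrow w$ and $0<\theta<1$, then every nonempty clopen $C$ contains a nonempty clopen $D$ such that $p\1_{D}\ge\theta w\1_{D}$, for some $p\in P$.
\end{itemize}
Indeed, if $w\1_{C}=0$, take $D:=C$. Otherwise $(p-\theta w)^{+}\1_{C}\ne 0$ for some $p\in P$, and we take $D$ to be the support of this function.

For $k\ge 0$ define $\Lo_{k}$ in the same way as $\Lo$, but using only directed sets of cardinality at most $\aleph_{k}$. Define $\Lo_{-1}$ using finite directed sets. These have greatest elements, and so $\Lo_{-1}\rho=\rho$. As in Lemma \ref{basic}(i), each $\Lo_{k}$ maps solid seminorms to solid seminorms.\medskip

\emph{Claim 1: $\Lo\Lo_{k-1}^{j}\rho\le\Lo_{k}^{j}\rho$, for $0\le k\le n$ and $j\in\N$.}

Let $\kappa:=\aleph_{k}$, and let $f\in F_{+}$ satisfy $\Lo_{k}^{j}\rho(f)<1$. Unwinding the definition, we get sets $W_{j}=\{f\},W_{j-1},\dots,W_{0}\subset F_{+}$ of cardinality at most $\kappa$, such that $\rho<1$ on $W_{0}$, and for all $1\le i\le j$ and $w\in W_{i}$ there is $P_{i,w}\subset W_{i-1}$ with $P_{i,w}\uparrow w$.

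Write $P_{i,w}$ as the union of an increasing family $(P_{i,w,l})_{l<\kappa}$ of nonempty directed sets of cardinality less than $\kappa$. For $k=0$ this is done by adding at each step the next element of an enumeration, together with an upper bound for the elements chosen so far. For $k>0$ it is done by closing the initial segments of an enumeration under a function which selects an upper bound for each pair. Let $w_{i,l}:=\bigvee P_{i,w,l}$, so that $w_{i,l}\uparrow_{l}w$.

Fix $0<\theta<1$. Let $A_{i,w,l}$ be the complement of the support of $(\theta w-w_{i,l})^{+}$, which is the largest clopen set on which $w_{i,l}\ge\theta w$. By $(*)$, $(A_{i,w,l})_{l<\kappa}$ is a $\kappa$-chain. There are at most $\kappa$ pairs $(i,w)$. Hence, the collection $\mathcal{D}$ of all clopen sets which are contained in a member of each of these chains has a dense union. It is also closed under finite unions.

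Let $D\in\mathcal{D}$. We show by induction on $i$ that $\Lo_{k-1}^{i}\rho(w\1_{D})\le\theta^{-i}$, for every $w\in W_{i}$. This is clear for $i=0$. For $i\ge 1$ find $l$ such that $D\subset A_{i,w,l}$. Then $\theta w\1_{D}\le w_{i,l}\1_{D}$, and the latter vector is the supremum of the directed set $P_{i,w,l}\1_{D}$, whose cardinality is less than $\kappa$. By the hypothesis of induction, $\Lo_{k-1}^{i}\rho(\theta w\1_{D})\le\theta^{-(i-1)}$, as required.

Since $\{f\1_{D}\}_{D\in\mathcal{D}}\uparrow f$, we get $\Lo\Lo_{k-1}^{j}\rho(f)\le\theta^{-j}$. Letting $\theta\to 1$ proves the claim.\medskip

\emph{Claim 2: if a clopen set $C$ has cellularity at most $\aleph_{n}$, then $\Lo_{n}^{j}\rho=\Lo^{j}\rho$ on the band $F\1_{C}$, for every $j\in\N$.}

It is enough to show that if $P\uparrow w$ in this band, then some directed subset of $P$ of cardinality at most $\aleph_{n}$ increases to $w$. For every rational $0<\theta<1$ take a maximal disjoint family of sets $D\subset C$ as in $(*)$, along with the corresponding elements of $P$. The union of this family is dense in $C$, and so the supremum of these elements is at least $\theta w$. Altogether we have chosen at most $\aleph_{n}$ elements of $P$, and they are contained in a directed subset of $P$ of cardinality at most $\aleph_{n}$. This proves the claim.\medskip

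The sets $C$ from Claim 2 are closed under finite unions and have a dense union. Hence $|f|\1_{C}\uparrow|f|$ for every $f\in F$, and so $\Lo\Lo_{n}^{j}\rho\le\Lo^{j}\rho$. Together with Claim 1 this gives
$$\Lo^{n+2}\rho=\Lo^{n+2}\Lo_{-1}^{j}\rho\le\Lo^{n+1}\Lo_{0}^{j}\rho\le\dots\le\Lo\Lo_{n}^{j}\rho\le\Lo^{j}\rho.$$
Taking $j=n+3$ shows that $\Lo^{n+2}\rho$ is semicontinuous. If $K$ itself has cellularity at most $\aleph_{n}$, then similarly $\Lo^{n+1}\rho\le\Lo_{n}^{j}\rho=\Lo^{j}\rho$, and we take $j=n+2$.
\end{proof}

\section{Fremlin's problem over a given algebra of bands}\label{s5}

We now show that every failure of weak distributivity produces a counterexample. No assumption about cellularity is needed for this. The first step is to arrange the offending chains monotonically.

\begin{lemma}\label{matrix}
Assume that $K$ is not weakly $(\kappa,\kappa)$-distributive. Then there are a nonempty clopen $K_{0}\subset K$ and $\kappa$-chains $(A_{m,l})_{l<\kappa}$ in $K_{0}$, for $m<\kappa$, such that $A_{m,l}$ decreases in $m$, and the union of the remainders of these chains is dense in $K_{0}$.
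\end{lemma}
\begin{proof}
Let $\lambda\le\kappa$ be the least cardinal for which there are $\kappa$-chains $(B_{\xi,l})_{l<\kappa}$, $\xi<\lambda$, whose remainders have a somewhere dense union. Clearly, $\lambda$ is infinite. Let $K_{0}$ be a nonempty clopen set in which this union is dense. Consider the clopen sets
$$C_{\xi,l}:=K_{0}\cap\mathrm{int}\bigcap_{\eta\le\xi}B_{\eta,l},$$
which increase in $l$ and decrease in $\xi$. Fix $\xi<\lambda$. By minimality of $\lambda$, every nonempty open subset of $K_{0}$ contains a nonempty clopen $D$ such that for every $\eta\le\xi$ we have $D\subset B_{\eta,l_{\eta}}$, for some $l_{\eta}<\kappa$. Since $\kappa$ is regular, $l:=\sup_{\eta\le\xi}l_{\eta}<\kappa$, and $D\subset C_{\xi,l}$. Thus, $(C_{\xi,l})_{l<\kappa}$ is a $\kappa$-chain in $K_{0}$. As $C_{\xi,l}\subset B_{\xi,l}$, the remainders of these chains have a dense union in $K_{0}$. If $\lambda=\kappa$, we are done.

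If $\lambda<\kappa$, consider the clopen sets
$$A_{m,l}:=\overline{\bigcup_{\xi<\lambda}\left(C_{\xi,l}\setminus C_{\xi,m}\right)},$$
which increase in $l$ and decrease in $m$. Fix $m<\kappa$. If $D\subset K_{0}$ is nonempty and clopen, then $D\not\subset C_{\xi,m}$ for some $\xi$, and $D\setminus C_{\xi,m}$ meets $C_{\xi,l}$ for some $l$. Hence, $(A_{m,l})_{l<\kappa}$ is a $\kappa$-chain in $K_{0}$.

Assume that the union of the remainders of these chains is not dense in $K_{0}$. Then there are a nonempty clopen $D\subset K_{0}$ and $h:\kappa\to\kappa$ such that $D\subset A_{m,h(m)}$, for all $m$. Using regularity of $\kappa$, choose an increasing family $(m_{\xi})_{\xi<\lambda}$ in $\kappa$ with $m_{\xi+1}\ge h(m_{\xi})$. We show by induction that $D\subset C_{\xi,m_{\xi+1}}$ for every $\xi<\lambda$, which is a contradiction. Consider the sets $C_{\eta,m_{\xi+1}}\setminus C_{\eta,m_{\xi}}$. For $\eta<\xi$ they miss $D$, because $D\subset C_{\eta,m_{\eta+1}}\subset C_{\eta,m_{\xi}}$. For $\eta\ge\xi$ they are contained in $C_{\xi,m_{\xi+1}}$. Therefore, $D\subset A_{m_{\xi},m_{\xi+1}}\subset(K_{0}\setminus D)\cup C_{\xi,m_{\xi+1}}$, and so $D\subset C_{\xi,m_{\xi+1}}$.
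\end{proof}

By intersecting, the conclusion of Lemma \ref{matrix} passes from $K_{0}$ to each of its nonempty clopen subsets. Also, $K_{0}$ has no isolated points, since such a point belongs to no remainder. We now construct the seminorms with a late drop which are needed in Lemma \ref{transfer}.

\begin{proposition}\label{late}
Assume that $K_{0}$ satisfies the conclusion of Lemma \ref{matrix}. Then for all $n\in\N$ and $\eps>0$ there is a solid seminorm $\rho\le\|\cdot\|_{\8}$ on $\Co(K_{0})$ such that $\Lo^{n-1}\rho(\1)=1$ and $\Lo^{n}\rho(\1)\le\eps$.
\end{proposition}
\begin{proof}
Let $Z_{m}$ be the remainder of $(A_{m,l})_{l<\kappa}$. These sets increase in $m$ and have a dense union. Fix an integer $N\ge n/\eps$. For $m<\kappa$ let $\rho_{0,m}(f):=\max_{Z_{m}}|f|$ (which is $0$ if $Z_{m}=\varnothing$), and define recursively
$$\rho_{j+1,m}(f):=\sup_{l_{0}<l_{1}<\dots<l_{N}<\kappa}~\frac{1}{N}\sum_{i=1}^{N}\rho_{j,l_{i}}\left(f\1_{K_{0}\setminus A_{m,l_{i-1}}}\right).$$
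These are solid seminorms dominated by $\|\cdot\|_{\8}$, and they increase in $m$. We claim that
\begin{equation}\label{two}
\Lo^{j}\rho_{j,m}\ge\rho_{0,m}\quad\mbox{and}\quad\Lo^{j+1}\rho_{j,m}\le\frac{j}{N}\|\cdot\|_{\8},\quad\mbox{for all }j\ge 0,~m<\kappa.
\end{equation}
Once this is proven, $\rho:=\rho_{n-1,m}$ has the required properties, for any $m$ with $Z_{m}\ne\varnothing$. Both inequalities are proven by induction on $j$.\medskip

The first one is trivial for $j=0$. Assume that it holds for $j$ and all $m$. Fix $m$ and let $\sigma:=\Lo^{j}\rho_{j+1,m}$. By parts (i)--(iii) of Lemma \ref{basic}, for all $l_{0}<\dots<l_{N}$ and all $g\in\Co(K_{0})$ we have
\begin{equation}\label{lower}
\sigma(g)\ge\frac{1}{N}\sum_{i=1}^{N}\rho_{0,l_{i}}\left(g\1_{K_{0}\setminus A_{m,l_{i-1}}}\right).
\end{equation}
Let $P\uparrow f$ and $0\le c<\rho_{0,m}(f)$. For every $l<\kappa$ the open set $\{f>c\}\setminus A_{m,l}$ is nonempty, as it contains a point of $Z_{m}$. Since $f=\bigvee P$, the members of $P$ cannot all be at most $c$ on this set. Hence there is $p\in P$ such that the open set $\{p>c\}\setminus A_{m,l}$ is nonempty, and so meets $Z_{l'}$, for some $l'>l$. Starting with $l_{0}:=0$ and applying this $N$ times, we find $l_{0}<\dots<l_{N}$ and $p_{1},\dots,p_{N}\in P$ such that $\rho_{0,l_{i}}(p_{i}\1_{K_{0}\setminus A_{m,l_{i-1}}})>c$, for every $i$. If $p\in P$ dominates $p_{1},\dots,p_{N}$, then $\sigma(p)>c$, by \eqref{lower}. Thus, $\Lo^{j+1}\rho_{j+1,m}=\Lo\sigma\ge\rho_{0,m}$.\medskip

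For the second inequality fix $m$ and let $T_{l}f:=f\1_{A_{m,l}}$. Note that $T_{l}|f|\uparrow_{l}|f|$, for every $f$. Since $\rho_{0,m}\circ T_{l}=0$, we get $\Lo\rho_{0,m}=0$, which is the case $j=0$. Assume that the inequality holds for $j$ and all $m$, and consider one of the sums in the definition of $\rho_{j+1,m}(T_{l}f)$. Its terms with $l_{i-1}\ge l$ vanish. Its terms with $l_{i}\le l$ are at most $\rho_{j,l}(f)$. There is at most one $i$ with $l_{i-1}<l<l_{i}$. Therefore,
$$\rho_{j+1,m}\circ T_{l}\le\rho_{j,l}+\frac{1}{N}\|\cdot\|_{\8}.$$
Applying $\Lo^{j+1}$ and using Lemma \ref{basic}, we get $(\Lo^{j+1}\rho_{j+1,m})\circ T_{l}\le\frac{j+1}{N}\|\cdot\|_{\8}$. As $l$ was arbitrary, $\Lo^{j+2}\rho_{j+1,m}\le\frac{j+1}{N}\|\cdot\|_{\8}$. This proves \eqref{two}.
\end{proof}

\begin{theorem}\label{negative}
Assume that $K$ is not weakly $(\kappa,\kappa)$-distributive, for some infinite regular $\kappa$. Then for every $r>1$ there is an $r$-monotonically complete Banach lattice based on $K$ which is not topologically semicontinuous.
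\end{theorem}
\begin{proof}
Let $K_{0}$ be as in Lemma \ref{matrix}. It has no isolated points, and so it contains disjoint nonempty clopen sets $K_{n}$, $n\in\N$. Apply Proposition \ref{late} to $K_{n}$ with $\eps:=r^{-n}$, and then Lemma \ref{transfer} with $\nu:=\|\cdot\|_{\8}$. We get an $r$-demicontinuous norm $\sigma_{n}$ on $\Co(K_{n})$ such that
$$\|\cdot\|_{\8}\le\sigma_{n}\le r^{n}\|\cdot\|_{\8},\qquad\sigma_{n}(\1)=r^{n},\qquad\Lo^{n}\sigma_{n}(\1)\le 2.$$
For $f\in\Co(K)$ let $\sigma(f):=\|f\|_{\8}\vee\sup_{n}\sigma_{n}(f|_{K_{n}})$, and let $F$ be the ideal on which $\sigma$ is finite. Every nonempty open set contains a nonempty clopen $D$ which meets at most one $K_{n}$, $n\in\N$, and then $\1_{D}\in F$. Hence, $F$ is order dense in $\Co(K)$, and so it is based on $K$. It is norm complete, being isometric to a closed subspace of the $\ell_{\8}$-sum of $\Co(K)$ and the spaces $(\Co(K_{n}),\sigma_{n})$.

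A directed $P\subset\Ba_{F_{+}}$ has a supremum $f\le\1$ in $\Co(K)$. Since $P|_{K_{n}}\uparrow f|_{K_{n}}$, we have $\sigma_{n}(f|_{K_{n}})\le r$, for every $n$. Thus, $F$ is $r$-monotonically complete.

On the band $\Co(K_{n})$ the norm $\sigma$ agrees with $\sigma_{n}$. By Lemma \ref{basic}(iv) we get $\Lo^{n}\sigma(\1_{K_{n}})\le 2$, while $\sigma(\1_{K_{n}})=r^{n}$. According to \eqref{test}, $F$ is not $s$-semicontinuous for any $s$.
\end{proof}

\begin{theorem}\label{main}
Assume that $K$ has local cellularity at most $\aleph_{n}$, where $0\le n<\omega$. The following conditions are equivalent:
\item[(i)] $K$ is weakly $(\kappa,\kappa)$-distributive, for every infinite regular $\kappa$;
\item[(i')] $K$ is weakly $(\kappa,\kappa)$-distributive, for $\kappa=\aleph_{0},\dots,\aleph_{n}$;
\item[(ii)] $\Lo^{n+2}\rho$ is semicontinuous, for every solid seminorm $\rho$ on a vector lattice based on $K$;
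\item[(iii)] For every $r\ge 1$, every $r$-demicontinuous normed lattice based on $K$ is $r^{n+2}$-semicontinuous;
\item[(iv)] Every demicontinuous normed lattice based on $K$ is topologically semicontinuous;
\item[(v)] For some $r>1$, every $r$-monotonically complete Banach lattice based on $K$ is topologically semicontinuous.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(i') and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are trivial. (i')$\Rightarrow$(ii) is Theorem \ref{positive}, and (v)$\Rightarrow$(i) is Theorem \ref{negative}. For (ii)$\Rightarrow$(iii) recall that an $r$-demicontinuous norm $\rho$ satisfies $\Lo^{n+2}\rho\le\rho\le r^{n+2}\Lo^{n+2}\rho$.
\end{proof}

\begin{corollary}\label{ccc}
Assume that $K$ is locally ccc. Every demicontinuous normed lattice based on $K$ is topologically semicontinuous if and only if every meagre subset of $K$ is nowhere dense. In this case every $r$-demicontinuous normed lattice based on $K$ is $r^{2}$-semicontinuous.
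\end{corollary}
\begin{proof}
The condition on meagre sets clearly implies weak $(\aleph_{0},\aleph_{0})$-distributivity, and by Theorem \ref{main} we only need to verify the converse. Let $Z_{m}$, $m\in\N$, be closed and nowhere dense, and let $C$ be a clopen set of countable cellularity. A maximal disjoint family of nonempty clopen subsets of $C\setminus Z_{m}$ is countable. Together with $K\setminus C$ it generates an $\aleph_{0}$-chain whose remainder contains $C\cap Z_{m}$. Hence, $C\cap\bigcup_{m}Z_{m}$ is nowhere dense. Since such sets $C$ have a dense union, $\bigcup_{m}Z_{m}$ is nowhere dense.
\end{proof}

The next example shows that the uncountable cardinals cannot be omitted from Theorem \ref{main}.

\begin{example}
Endow $X:=\omega_{1}^{\omega_{1}}$ with the topology whose basic sets prescribe a countable initial segment of coordinates. Let $K$ be the Stone space of the algebra of regular open subsets of $X$. The intersection of a decreasing sequence of basic sets is a basic set, and so every meagre subset of $K$ is nowhere dense. On the other hand, for every $m<\omega_{1}$ the sets $\{x\in X:~x(m)\le l\}$, $l<\omega_{1}$, give an $\aleph_{1}$-chain, and no basic set is contained in a member of each of these chains. By Theorem \ref{negative} there is a counterexample to Fremlin's problem based on $K$.
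\qed\end{example}

Our proof of sufficiency uses the bound on the local cellularity, and we do not have a characterization without it.

\begin{question}
Which spaces $K$ satisfy condition (iv) of Theorem \ref{main}, if the local cellularity is not bounded by any $\aleph_{n}$?
\end{question}

\section{Optimal constants}\label{s6}

Let $F$ be an $r$-demicontinuous normed lattice. By \cite[Proposition 3.10]{bil}, if the space $F^{*}_{\oc}$ of bounded order continuous functionals separates the points of $F$, then it is $r^{2}$-norming. By parts (ii) and (iii) of \cite[Theorem 6.1]{bil}, the norm of $F$ has an $r^{2}$-demicontinuous extension to $F^{L}$, and the norm completion of $F$ is $r^{2}$-demicontinuous. Question 6.2 of that paper asks whether these constants can be improved. We start with the first of them. The Stone space of a direct sum of finite measure algebras is locally ccc and its meagre sets are nowhere dense, and so the following result also shows that the constant in Corollary \ref{ccc} is optimal.

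\begin{theorem}\label{sharp}
There is a direct sum $\mu$ of finite measures such that for every $r>1$ the space $L_{\8}(\mu)$ has an equivalent $r$-demicontinuous norm which is not $s$-semicontinuous for any $s<r^{2}$. In particular, the order continuous functionals are not $s$-norming for this norm, for any $s<r^{2}$.
\end{theorem}
\begin{proof}
The Stone space of the Lebesgue measure algebra of $[0,1]$ has no isolated points, and so it is a union of nowhere dense sets. Let $\lambda$ be the least cardinal for which some nowhere dense sets $Y_{\xi}$, $\xi<\lambda$, in this space have a somewhere dense union, and let $K$ be a nonempty clopen set in which this union is dense. Then $\lambda$ is infinite, and $\Co(K)=L_{\8}(I)$, for some $I\subset[0,1]$ of positive measure. The sets $Z_{m}:=K\cap\overline{\bigcup_{\xi\le m}Y_{\xi}}$, $m<\lambda$, are closed and nowhere dense, they increase in $m$, and their union is dense in $K$.

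Let $E:=\ell_{\8}(\lambda,\Co(K))$ and fix $N\in\N$. For $f=(f_{l})_{l<\lambda}\in E$ define
$$\rho(f):=\sup_{l_{0}<\dots<l_{N}<\lambda}~\frac{1}{N}\sum_{i=1}^{N}\max_{Z_{l_{i}}}\left|f_{l_{i-1}}\right|\le\|f\|_{\8}.$$
Let $P\uparrow\1$ and $0<c<1$. For every $l<\lambda$ there is $p\in P$ such that the open set $\{p_{l}>c\}$ is nonempty, and so meets $Z_{l'}$, for some $l'>l$. Applying this $N$ times and using that $P$ is directed, we find $p\in P$ with $\rho(p)>c$. Hence, $\Lo\rho(\1)=1$.

For $m<\lambda$ and a clopen $D\subset K$ let $e_{m,D}\in E$ have coordinates $\1_{D}$ for $l\le m$, and $0$ for $l>m$. If $D$ misses $Z_{m}$, then the $i$-th term in the definition of $\rho(e_{m,D})$ vanishes unless $l_{i-1}\le m<l_{i}$, and so $\rho(e_{m,D})\le\frac{1}{N}$. As $D$ runs over the clopen sets which miss $Z_{m}$ we have $e_{m,D}\uparrow e_{m,K}$, while $e_{m,K}\uparrow_{m}\1$. Hence, $\Lo^{2}\rho(\1)\le\frac{1}{N}$.

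Lemma \ref{transfer} with $n=2$ gives an $r$-demicontinuous norm $\sigma_{N}$ on $E$ such that $\|\cdot\|_{\8}\le\sigma_{N}\le r^{2}\|\cdot\|_{\8}$, $\sigma_{N}(\1)=r^{2}$ and $\Lo^{2}\sigma_{N}(\1)\le 1+\frac{r^{2}}{N}$. The $\ell_{\8}$-sum of the lattices $(E,\sigma_{N})$, $N\in\N$, is an $r$-demicontinuous renorming of $\ell_{\8}(\N\times\lambda,L_{\8}(I))=L_{\8}(\mu)$. If it is $s$-semicontinuous, then \eqref{test} and Lemma \ref{basic}(iv) yield $r^{2}\le s(1+\frac{r^{2}}{N})$ for every $N$, and so $s\ge r^{2}$. The last claim follows because a normed lattice $F$ for which $F^{*}_{\oc}$ is $s$-norming is $s$-semicontinuous (see \cite[Example 3.6]{bil}).
\end{proof}

\begin{remark}
The other two constants can be lowered to $r$. In the proof of \cite[Theorem 6.1(ii)]{bil} the norm of $F$ is extended to a solid norm $\sigma$ on $F^{L}$ with $\|\cdot\|_{L}\le\sigma\le r\|\cdot\|_{L}$. Let $P\uparrow g$ in $F^{L}$, where $\sigma\le 1$ on $P$. The elements of $F_{+}$ which are dominated by a member of $P$ form a subset of $\Ba_{F_{+}}$ which increases to $g$. Hence $\|g\|_{L}\le 1$, and so $\sigma(g)\le r$. Thus, $\sigma$ is $r$-demicontinuous. The norm completion of $F$ is the closure of $F$ in $(F^{L},\sigma)$. This is an order dense sublattice, and so it is also $r$-demicontinuous. By Lemma \ref{basic}(iv) neither lattice can have a smaller constant of demicontinuity than $F$.
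\qed\end{remark}

\end{document}
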